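\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\rms}[1]{\|#1\|_{\mathrm{rms}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
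\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Yt}{\widetilde{Y}}

\title{Optimal phase retrieval from a single random convolution\\ via uniform Gaussian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a signal $x\in\CC^n$ from the $m$ magnitudes of its cyclic convolution with one Gaussian kernel. The known guarantee, due to Qu, Zhang, Eldar and Wright, depends on the spectrum of $x$ and requires $m\gtrsim n^2\log^4n$ in the worst case. We show that $m\gtrsim n\log n$ suffices. With high probability, spectral initialization followed by gradient descent recovers all signals simultaneously, at a linear rate and stably under arbitrary noise, and the noiseless loss has no spurious local minima. We also show that no method is stable when $m=o(n\log n)$. The upper bounds follow from a general theorem on Gaussian matrices with standard but arbitrarily dependent rows: all low-dimensional projections of the rows have nearly Gaussian empirical laws, provided two explicit covariance matrices have norm at most a small multiple of $m/\log m$.
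\end{abstract}

\section{Introduction}\label{sec:intro}
Phase retrieval is the task of reconstructing a vector from the magnitudes of linear measurements. In channel estimation, noncoherent optical communication and underwater acoustics, these measurements are the outputs of a filter. In the basic model, one observes
\begin{equation}\label{eq:conv}
 y_t=\Big|\sum_{l=0}^{n-1}a_{(t-l)\bmod m}\,x_l\Big|+w_t;\qquad t=0,\dots,m-1,
\end{equation}
where $m\ge n$, the known kernel $a\in\CC^m$ has i.i.d.\ standard complex Gaussian entries, and $w\in\R^m$ is noise. The goal is to estimate $x\in\CC^n$ up to a global phase. This is known as \emph{convolutional phase retrieval}. The measurement matrix can be applied in $O(m\log m)$ operations, but it is built from only $m$ random variables.

For independent Gaussian measurement vectors, $m\gtrsim n$ suffices for recovery by simple gradient methods (e.g., \cite{CC17,ZZLC17,WGE18}). The model \eqref{eq:conv} is much less understood. Qu, Zhang, Eldar and Wright \cite[Theorem 3.1]{QZEW} proved that a weighted gradient method recovers a fixed signal $x$ from noiseless data, with high probability, if
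\begin{equation}\label{eq:qu}
 m\ \gtrsim\ n\log^{31}n+\frac{\norm{C_x}_2^2}{\norm{x}_2^2}\max\{\log^{17}n,\ n\log^4n\}.
\end{equation}
Here $C_x$ is the $m\times m$ circulant matrix generated by $x$. The ratio $\norm{C_x}_2^2/\norm{x}_2^2$ measures how peaked the spectrum of $x$ is. It equals $n$ for a constant signal, so \eqref{eq:qu} is more than quadratic in the worst case. As far as we know, this is still the best guarantee for \eqref{eq:conv}. Two questions were left open in \cite[Section 1.1]{QZEW}: whether the dependence on $\norm{C_x}_2$ can be removed, and whether the global geometry of the problem can be described with a nearly linear number of measurements.

\subsection{Phase retrieval from dependent Gaussian measurements}
We write \eqref{eq:conv} as $y=|Ax|+w$ with $A\in\CC^{m\times n}$, and study the least-squares loss for the amplitudes,
\begin{equation}\label{eq:loss}
 f(z)=\frac1m\sum_{t}\big(|(Az)_t|-y_t\big)^2 .
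\end{equation}
Each row of $A$ is a standard Gaussian vector, and the difficulty lies in the dependence between rows. We allow this dependence to be arbitrary, and measure it by
\begin{equation}\label{eq:rho}
 \rho:=\frac1m\max\Big\{\norm{\E AA^*}_2,\ \norm{\E\vect(A)\vect(A)^*}_2\Big\}.
\end{equation}
For the model \eqref{eq:conv} we have $\rho=n/m$, exactly as for independent rows.

\paragraph{Contributions.}
We answer both questions, and show that the sample complexity of stable convolutional phase retrieval is of order $n\log n$.
\begin{itemize}
\item Theorem \ref{thm:gauss} states that if $\rho\log m$ is small, then the entries of $Ax$ have a nearly Gaussian empirical law for all unit vectors $x$ at once. It assumes no independence, mixing or algebraic structure among the rows.

\item Under the same condition, Theorem \ref{thm:pr} shows that gradient descent on \eqref{eq:loss} from a spectral initializer recovers every signal, at a linear rate and with error $O(\norm{w}_2/\sqrt m)$. It also shows that all local minima of \eqref{eq:loss} are global when $w=0$. For \eqref{eq:conv}, the condition reads $m\gtrsim n\log n$ (Corollary \ref{cor:conv}). The same sample size suffices for multidimensional convolutions observed on any fixed set of locations (Example \ref{ex:group}).

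\item Theorem \ref{thm:lower} gives the matching lower bound. If $m=o(n\log n)$, then the worst-case noise amplification of every estimator for \eqref{eq:conv} tends to infinity, even locally around each signal.

\item Most of the work goes into Theorem \ref{thm:gauss}. For a peaked signal, averages over the entries of $Ax$ concentrate only as well as averages of $m/n$ independent variables, which is far too weak for a union bound over the sphere. We attach to each cell of a chaining partition the few Gaussian directions responsible for this, and reveal them level by level. The resulting martingale is controlled by the \emph{square sum} of the weighted cell diameters. For a Euclidean ball, this sum costs only one logarithm.
\end{itemize}

\subsection{Related work}\label{subsec:related}
The closest work is \cite{QZEW}. We use the unweighted form of its gradient method, which it recommends in practice, together with a different spectral initializer. Gradient methods for \eqref{eq:loss} with independent rows were analyzed in \cite{ZZLC17,WGE18}, and the exponential weights in our initializer are due to Gao and Xu \cite{GX17}. The decomposition of one gradient step that we use in Lemma \ref{lem:contract} appears in \cite{QZEW}, following Waldspurger \cite{W18}. For independent rows, the absence of spurious local minima was proved for a quartic loss in \cite{SQW18}, by combining negative curvature away from the signal with a local estimate near it. We follow the same plan. See \cite{M25} for overparametrized versions of \eqref{eq:loss}.

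Another structured model is that of coded diffraction patterns, where $x$ is multiplied by $L$ independent masks before a Fourier transform. The number of masks required by semidefinite programming was reduced from $O(\log^4n)$ in \cite{CLS15} to $O(\log^2n)$ in \cite{GKK17}, and recently to $O(\log n)$ in \cite{HL26}. For a signal fixed in advance, \cite{CJWX26} proves stability and studies overparametrized landscapes, while \cite{HW26} proves convergence of the Gauss--Newton method without resampling from $O(\log^6n)$ masks. These results do not cover \eqref{eq:conv}.

Writing $Ax=B_xg$ for a standard Gaussian vector $g$, and chaining in the spectral norm of $B_x$, is the approach of Krahmer, Mendelson and Rauhut \cite{KMR14}. Their bound concerns the quadratic statistic $\norm{Ax}_2^2$. For nonlinear statistics, Cherapanamjeri and Nelson \cite{CN22} proved a uniform approximation theorem for $O(\log^5n)$ independent Hadamard blocks with Gaussian diagonals. They condition successively on the diagonal entries that multiply the largest coordinates of $x$. We borrow this idea of successive conditioning. A general $A$ has no distinguished coordinates, so we condition on singular subspaces of $B_x$, and we need a different way of summing over levels to avoid further logarithms. The use of uniform convexity together with entropy bounds to obtain a single logarithm goes back to Talagrand and Rudelson; see \cite{T05,R99,GMPT}.

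For independent rows, uniform approximation of the empirical laws of projections is well understood (e.g., \cite{BKN18,BM22}). The two norms in \eqref{eq:rho} are familiar from bounds on the spectrum of a Gaussian matrix (\cite{Tropp15,BBvH23}). Theorem \ref{thm:gauss} shows that they control nonlinear statistics as well.

\section{Problem setup and results}\label{sec:setup}
\subsection{Notation}
We write $\norm{\cdot}_2$ for the Euclidean norm of a vector and the spectral norm of a matrix, $\norm{\cdot}_F$ for the Frobenius norm, and $\vect(A)$ for the vector of stacked columns of $A$. For $u\in\CC^m$, let
\[
 \av[u]:=\frac1m\sum_tu_t,\qquad \rms{u}:=\norm{u}_2/\sqrt m .
\]
Products of vectors in $\CC^m$, and scalar functions of such vectors, are taken entrywise. We set $\sgn(u)=u/|u|$ for $u\in\CC\setminus\{0\}$ and $\sgn(0)=1$. Errors are measured by $\dist(z,x):=\min_{\theta\in\R}\norm{z-e^{i\theta}x}_2$.

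A standard complex Gaussian variable $G$ has independent $\mathcal N(0,1/2)$ real and imaginary parts. Thus $|G|^2$ is exponential with mean one. In statements and proofs, $a\lesssim b$ means $a\le Cb$ for a constant $C$.

\subsection{Setup and preliminaries}
\begin{definition}
A random $m\times n$ matrix $A$ is a real (complex) \emph{Gaussian design} if its entries are real-linear (complex-linear) functions of a standard real (complex) Gaussian vector, and each row of $A$ is itself a standard Gaussian vector.
\end{definition}

For a deterministic real matrix $A$ and $R\ge1$, define
\begin{equation}\label{eq:Delta}
 \Delta_R(A):=\max\Big\{\sup_{\norm{x}_2\le R}\big|\av[\exp(iAx)]-e^{-\norm{x}_2^2/2}\big|,\ \sup_{\norm{x}_2=1}\big|\rms{Ax}-1\big|\Big\}.
\end{equation}
This compares the empirical characteristic function and the second moments of the rows with those of a standard Gaussian vector. For complex $A$ we set $\Delta_R(A):=\Delta_R(A_\R)$, where $A_\R:=\sqrt2\,[\re A,\ -\im A]\in\R^{m\times2n}$ is the matrix of the map $x\mapsto\sqrt2\re(Ax)$.

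\paragraph{The algorithm.}
Given a complex matrix $A$ and $y=|Ax|+w$, form
\begin{equation}\label{eq:init}
 \lambda=\rms{y},\qquad M=\frac1mA^*\diag\big(1-\exp(-y^2/\lambda^2)\big)A .
\end{equation}
Let $v$ be any unit vector with $v^*Mv\ge\norm{M}_2-c_0$, where $c_0>0$ is a small absolute constant, and put $z_0=\lambda v$. (If $y=0$, put $z_0=0$.) Then iterate the gradient step
\begin{equation}\label{eq:step}
 z_{j+1}=\Phi(z_j),\qquad \Phi(z):=z-\frac1mA^*\big(Az-y\sgn(Az)\big).
\end{equation}
All steps use the same measurements.

\subsection{The dependence parameter}
The diagonal entries of $\E AA^*$ equal $n$, so every Gaussian design has $\rho\ge n/m$. Equality can hold even when the rows share most of their entries.

\begin{proposition}\label{prop:latin}
Suppose each entry of $A$ is a coordinate of a standard Gaussian vector, and no coordinate appears twice in the same row or column. Then $A$ is a Gaussian design with $\rho=n/m$. In particular, this holds for the model \eqref{eq:conv}.
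\end{proposition}
\begin{proof}
The entries within a row are independent, so the rows are standard. The entries within a column are independent, so $\E AA^*=nI_m$. After a permutation, the covariance matrix of $\vect(A)$ is block diagonal, with one all-ones block for each coordinate that appears. Each block has size, and hence norm, at most $n$.
\end{proof}

\subsection{Main results}
We begin with the general approximation theorem, which is proved in Section \ref{sec:proof1}.

\begin{theorem}\label{thm:gauss}
For each $R\ge1$ there is a constant $C_R$ with the following property. Let $A$ be a real or complex Gaussian design with $\rho\log(2m)\le1$. Then for any $u>0$, with probability at least $1-e^{-u}$,
\[
 \Delta_R(A)\le C_R\Big(\big(\rho\log(2m)\big)^{1/4}+\sqrt{\rho u}\Big).
\]
\end{theorem}

\begin{corollary}[All projections are nearly Gaussian]\label{cor:w2}
For each integer $r\ge1$ and each $\tau>0$ there is $c>0$ such that the following holds for any Gaussian design with $\rho\log(2m)\le c$. With probability at least $1-e^{-c/\rho}$, for all $n\times r$ matrices $S$ with orthonormal columns, the empirical law of the rows of $AS$ is within $2$-Wasserstein distance $\tau$ of the standard Gaussian law. Here $S$ is taken over the same field as $A$.
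\end{corollary}

Corollary \ref{cor:w2} and the next theorem are proved in Section \ref{sec:proof2}.

\begin{theorem}\label{thm:pr}
There are absolute constants $c_0,c_1,C>0$ with the following property. Let $A$ be a complex Gaussian design with $\rho\log(2m)\le c_1$. Then with probability at least $1-e^{-c_1/\rho}$, the statements below hold simultaneously for all $x\in\CC^n$ and $w\in\R^m$, where $y=|Ax|+w$.
\begin{enumerate}
\item The iterates \eqref{eq:init}--\eqref{eq:step} satisfy
\begin{equation}\label{eq:error}
 \dist(z_j,x)\le\Big(\frac34\Big)^j\norm{x}_2+C\rms{w}\qquad\text{for all } j\ge0 .
\end{equation}
\item If $w=0$, then every local minimizer of \eqref{eq:loss} equals $e^{i\theta}x$ for some $\theta\in\R$.
\end{enumerate}
\end{theorem}

The signal and the noise may depend on $A$. For $n\ge2$, the condition $(n/m)\log(2m)\le c_1$ follows from $m\ge C_1n\log n$ with $C_1$ large enough. Hence Proposition \ref{prop:latin} gives the following.

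\begin{corollary}[Convolutional phase retrieval]\label{cor:conv}
There is an absolute constant $C_1$ such that, for $n\ge2$ and $m\ge C_1n\log n$, both conclusions of Theorem \ref{thm:pr} hold in the model \eqref{eq:conv} with probability at least $1-e^{-c_1m/n}$.
\end{corollary}

\begin{remark}[Running time]
In the model \eqref{eq:conv}, a gradient step or a multiplication by $M$ costs $O(m\log m)$ operations. On the event constructed in the proof we have $0\preceq M\preceq4I_n$. The power method with a random start therefore finds an admissible $v$ in $O(\log(n/\delta))$ steps, with probability $1-\delta$. Without noise, relative error $\tau$ is reached in $O(m\log m\,\log(n/(\delta\tau)))$ operations.
\end{remark}

The sample size in Corollary \ref{cor:conv} is optimal, by the next result. Its proof is in Appendix \ref{app:lower}.

\begin{theorem}\label{thm:lower}
For each $\kappa\in(0,1)$ there are $c_\kappa,n_\kappa>0$ such that the following holds in the model \eqref{eq:conv} when $n\ge n_\kappa$ and $n\le m\le c_\kappa n\log n$. With probability at least $1-\kappa$, some unit vector $h$ satisfies $\rms{Ah}\le\kappa$. On this event, for every map $\widehat x:\R^m\to\CC^n$, every $x\in\CC^n$ and every $s>0$,
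\[
 \sup_{\dist(x',x)\le s}\ \sup_{\rms{w}\le\kappa s}\ \dist\big(\widehat x(|Ax'|+w),\,x'\big)\ \ge\ s/2 .
\]
\end{theorem}

\begin{remark}[What is sharp]
Theorem \ref{thm:lower} shows that the logarithm in the conditions of Corollary \ref{cor:w2} and Theorem \ref{thm:pr} cannot be removed. It concerns stable recovery, and does not exclude ill-conditioned recovery from fewer noiseless measurements. We do not claim that the exponent $1/4$ in Theorem \ref{thm:gauss} is optimal. The constants in Theorem \ref{thm:pr} come from a compactness argument and are not computed.
\end{remark}

We close this section with three other designs covered by our results.

\begin{example}[Subsampled and multidimensional convolutions]\label{ex:group}
Let $(a_t)$ be i.i.d.\ standard complex Gaussians indexed by a group, such as $\mathbb Z$ or $\mathbb Z^2$. Suppose $x$ is supported on a known set of $n$ elements, and its convolution with $a$ is observed on any fixed set of $m$ elements. Then $A_{t,l}=a_{tl^{-1}}$ satisfies Proposition \ref{prop:latin}. So Corollary \ref{cor:conv} holds unchanged, whatever the shapes of the two sets.
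\end{example}

\begin{example}[Stationary time series]\label{ex:lds}
Let the rows of $A$ be $a_t^\top$, where $(a_t)$ is a stationary sequence of standard Gaussian vectors with spectral density $F$, that is, $\E a_ta_s^*=\int_0^1e^{2\pi i(t-s)\omega}F(\omega)\,d\omega$. Up to a permutation, the two matrices in \eqref{eq:rho} are Toeplitz with symbol $\Tr F$ and block Toeplitz with symbol $F$. Hence $\rho\le m^{-1}\sup_\omega\Tr F(\omega)$.

For instance, take the linear dynamical system $a_{t+1}=r\Pi a_t+\sqrt{1-r^2}\,\zeta_{t+1}$, where $\Pi$ is the cyclic shift of $\CC^n$, $r=1-1/n$, and the $\zeta_t$ are independent standard Gaussian vectors. Then $\Tr F\le n(1+r^n)/(1-r^n)\le3n$. So a trajectory of length $O(n\log n)$ suffices for Theorem \ref{thm:pr}, although correlations persist for about $n$ steps.
\end{example}

\begin{example}[Gaussian masks]\label{ex:masks}
Let $A$ consist of the blocks $WD_1,\dots,WD_L$, where $W$ is an $n\times n$ Fourier or Hadamard matrix with entries of modulus one, and the $D_l$ are independent standard Gaussian diagonal matrices. Then $\E AA^*=nI_m$ and each Gaussian variable occupies $n$ entries, so $\rho=1/L$. Our results apply when $L\gtrsim\log n$.
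\end{example}

\section{Proof of Theorem \ref{thm:gauss}}\label{sec:proof1}
In this section, the constants hidden in $\lesssim$ depend only on $R$.

If $A$ is a complex Gaussian design, then $A_\R$ is a real one, and $\E A_\R A_\R^\top=2\re\E AA^*$. A linear form in the entries of $A_\R$ with a unit coefficient vector equals $\sqrt2\re(c^*\vect(A))$ for a unit vector $c$, and has variance $\E|c^*\vect(A)|^2$. Thus passing to $A_\R$ at most doubles $\rho$. It is therefore enough to treat a real design with
\[
 \eps:=\sqrt{\rho\log(2m)}\le\sqrt2 .
\]
Note that then $n\le\rho m\le3m$.

Put $N=mn$. We may write the columns of $A$ as $B_1g,\dots,B_ng$, with $g\sim\mathcal N(0,I_N)$ and deterministic $B_l\in\R^{m\times N}$. Then $Ax=B_xg$, where $B_x:=\sum_lx_lB_l$. Since the rows of $A$ are standard, every row of $B_x$ has norm $\norm{x}_2$. The matrix $\sum_lB_lB_l^\top$ equals $\E AA^\top$, and $\sum_lB_l^\top B_l$ has the same norm as the covariance matrix of $\vect(A)$. Hence
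\begin{equation}\label{eq:var}
 \Big\|\sum_lB_lB_l^\top\Big\|_2\le\rho m,\qquad\Big\|\sum_lB_l^\top B_l\Big\|_2\le\rho m .
\end{equation}
Define the norm $\tn{x}:=\norm{B_x}_2/\sqrt m$. By Cauchy--Schwarz and the second bound in \eqref{eq:var},
\begin{equation}\label{eq:radius}
 \tn{x}\le\sqrt\rho\,\norm{x}_2 .
\end{equation}

\paragraph{Partitions and subspaces.}
Let $\ball$ be the Euclidean ball of radius $R$ in $\R^n$, and let $D(V)$ be the diameter of a set $V$ in the norm $\tn{\cdot}$. By \eqref{eq:var} and the matrix Gaussian series bound \eqref{eq:nck}, we have $\E\tn{\zeta}\lesssim\eps$ for $\zeta\sim\mathcal N(0,I_n)$. So Theorem \ref{thm:tal} in Appendix \ref{app:tools} gives nested partitions $\calP_0=\{\ball\},\calP_1,\dots$ of $\ball$, with $|\calP_j|\le2^{2^j}$, such that
\begin{equation}\label{eq:diam}
 \sum_{j\ge0}2^jD(V_j(x))^2\lesssim\eps^2\qquad\text{for all }x\in\ball .
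\end{equation}
Here $V_j(x)$ is the cell of $\calP_j$ that contains $x$. Fix a point $x_V$ in each cell $V$, and write $V^-\in\calP_{j-1}$ for the parent of $V\in\calP_j$. Cells at different levels are regarded as different objects.

Set
\[
 K:=\lceil1/\eps\rceil\lesssim1/\eps,\qquad J:=\lceil\log_2N\rceil\lesssim\log(2m).
\]
For $V\in\calP_j$ with $0\le j\le J$, we define an orthogonal projection $P_V$ of $\R^N$ recursively. Take an orthonormal basis of $\R^N$ made of right singular vectors of $B_{x_V}$, in decreasing order of the singular values. The range of $P_V$ is spanned by the first $\min\{K2^j,N\}$ of these vectors together with the range of $P_{V^-}$. Then
\[
 \operatorname{rank}P_V\le K2^{j+1},\qquad\text{and}\qquad P_V=I_N\ \text{ when } j=J .
\]
The size of what remains after this projection is
\[
 \eta_V:=\sup_{x\in V}\norm{B_x(I-P_V)}_2/\sqrt m .
\]
To start the recursion, we give the root a formal parent $V_{-1}$ with $P_{V_{-1}}=0$ and $\eta_{V_{-1}}=R\sqrt\rho$, in accordance with \eqref{eq:radius}. All these objects are deterministic.

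\begin{lemma}\label{lem:eta}
For every $x\in\ball$, we have $\sum_{j=-1}^J2^j\eta_{V_j(x)}^2\lesssim\eps$.
\end{lemma}

\paragraph{Two martingales.}
The two terms in \eqref{eq:Delta} correspond to the following random functions of $b\in\R^N$:
\[
 H_1(b)=\exp\big(i\ip bg+\norm{b}_2^2/2\big),\qquad H_2(b)=\ip bg^2-\norm{b}_2^2 .
\]
We treat them together. For either choice of $H$, and for orthogonal vectors $b$ and $c$,
\begin{equation}\label{eq:incr}
 H(b+c)-H(b)=\alpha(b)\ip cg+\beta(b)q(c),
\end{equation}
where
\begin{align*}
 &\alpha(b)=iH_1(b),&&\beta(b)=H_1(b),&&q(c)=H_1(c)-1-i\ip cg&&\text{if }H=H_1,\\
 &\alpha(b)=2\ip bg,&&\beta(b)=1,&&q(c)=H_2(c)&&\text{if }H=H_2.
\end{align*}
Introduce the random norm $[b]:=|\ip bg|+\norm{b}_2$.

\begin{lemma}\label{lem:pointwise}
In both cases, the following hold for all $b,b',c$ of Euclidean norm at most $R$.
\begin{enumerate}
\item[(a)] $|\alpha(0)|\le1$, $\ |\beta(b)|\lesssim1$ and $|\alpha(b)-\alpha(b')|\lesssim[b-b']$.
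\item[(b)] $|\beta(b)-\beta(b')|\,|q(c)|\lesssim[b-b']\,[c]$.
\item[(c)] $|q(b)-q(b')|\lesssim[b-b']\,([b]+[b'])$.
\item[(d)] $\E q(c)=0$, and $\nabla_gq(c)=\theta c$ for a scalar $\theta=\theta(c,g)$ with $|\theta|\lesssim[c]$.
\end{enumerate}
\end{lemma}

For $B\in\R^{m\times N}$ with rows $b_t$, we apply $H,\alpha,\beta,q$ row by row to obtain vectors in $\CC^m$. We also put
\[
 [B]:=\rms{Bg}+\norm{B}_F/\sqrt m .
\]
This is a norm on matrices, and $m^{-1}\sum_t[b_t]^2\le[B]^2$.

\paragraph{A good event.}
For each cell $V$, define
\[
 Z_V:=B_{x_V}P_V,\qquad Y_V:=B_{x_V}(P_V-P_{V^-}),\qquad\mu_V:=\frac{\norm{Y_V}_F}{\sqrt m},\qquad\psi_V:=\alpha(Z_V)-\alpha(Z_{V^-}),
\]
with $Z_{V_{-1}}=0$. The rows of all these matrices have norm at most $R$.

\begin{lemma}\label{lem:event}
Fix $H\in\{H_1,H_2\}$. With probability at least $3/4$, we have $\sup_{x\in\ball}|\av[B_xg]|\lesssim\sqrt\rho$ and, for all $0\le j\le J$ and $V\in\calP_j$,
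\begin{align}
 \norm{P_Vg}_2&\lesssim\sqrt{K2^j},\label{eq:E1}\\
 [Y_V]&\lesssim\mu_V+2^{j/2}\eta_{V^-},\label{eq:E2}\\
 \big|\av[\beta(Z_{V^-})\,q(Y_V)]\big|&\lesssim2^{j/2}\eta_{V^-}\big(\mu_V+2^{j/2}\eta_{V^-}\big),\label{eq:E3}\\
 \sup_{x\in V}\big|\av[\psi_V\cdot B_x(I-P_V)g]\big|&\lesssim\rms{\psi_V}\big(\sqrt\rho+2^{j/2}\eta_V\big).\label{eq:E4}
\end{align}
\end{lemma}

The three lemmas are proved in Sections \ref{subsec:eta}--\ref{subsec:event}.

\paragraph{Summing over the levels.}
Work on the event of Lemma \ref{lem:event}, and let $x\in\ball$ be arbitrary. Write $V_j=V_j(x)$, and abbreviate $P_{V_j},\eta_{V_j},\mu_{V_j},\psi_{V_j}$ to $P_j,\eta_j,\mu_j,\psi_j$. We compare the matrices
\[
 Z_j:=B_xP_j,\qquad Y_j:=B_x(P_j-P_{j-1})
\]
with their approximations $\Zt_j:=Z_{V_j}$ and $\Yt_j:=Y_{V_j}$. Note that $Z_{-1}=\Zt_{-1}=0$ and $Z_J=B_x$.

Put $\delta_j:=\sqrt{K2^j}\,D(V_j)$ and $\delta_{-1}:=0$. Both $Z_j-\Zt_j$ and $Y_j-\Yt_j$ have the form $B_{x-x_{V_j}}Q$, where $Q$ projects onto a subspace of the range of $P_j$. So \eqref{eq:E1}, the rank bound and \eqref{eq:diam} give
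\begin{equation}\label{eq:delta}
 [Z_j-\Zt_j]+[Y_j-\Yt_j]\lesssim\delta_j,\qquad\sum_{j=0}^J\delta_j^2\lesssim K\eps^2\lesssim\eps .
\end{equation}
By orthogonality, $\sum_j\norm{Y_j}_F^2/m=\norm{x}_2^2\le R^2$. With \eqref{eq:delta}, this shows that $\sum_j\mu_j^2\lesssim1$. Now let
\[
 \tau_j:=[Y_j]+[\Yt_j]+\delta_j+\delta_{j-1}.
\]
Then \eqref{eq:E2}, \eqref{eq:delta} and Lemma \ref{lem:eta} imply the first of the bounds
\begin{equation}\label{eq:tau}
 \sum_{j=0}^J\tau_j^2\lesssim1,\qquad\rms{\psi_j}\lesssim[\Zt_j-\Zt_{j-1}]\lesssim\tau_j .
\end{equation}
The second follows from Lemma \ref{lem:pointwise}(a), \eqref{eq:delta} and $Z_j-Z_{j-1}=Y_j$.

Each row of $Y_j$ is orthogonal to the corresponding row of $Z_{j-1}$. Summing \eqref{eq:incr} over the levels, we get
\[
 \av[H(B_x)]-H(0)=\sum_{j=0}^J\av\big[\alpha(Z_{j-1})\cdot Y_jg+\beta(Z_{j-1})\,q(Y_j)\big]=S_1+S_2+S_3+S_4,
\]
where
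\begin{align*}
 S_1&=\sum_j\av\big[(\alpha(Z_{j-1})-\alpha(\Zt_{j-1}))\cdot Y_jg+(\beta(Z_{j-1})-\beta(\Zt_{j-1}))\,q(Y_j)\big],\\
 S_2&=\sum_j\av\big[\beta(\Zt_{j-1})\,(q(Y_j)-q(\Yt_j))\big],\\
 S_3&=\sum_j\av\big[\beta(\Zt_{j-1})\,q(\Yt_j)\big],\qquad\qquad S_4=\sum_j\av\big[\alpha(\Zt_{j-1})\cdot Y_jg\big].
\end{align*}
We use Lemma \ref{lem:pointwise}(a)--(c), and apply Cauchy--Schwarz first over the rows and then over the levels. By \eqref{eq:delta} and \eqref{eq:tau}, this gives
\[
 |S_1|+|S_2|\lesssim\sum_j(\delta_{j-1}+\delta_j)\tau_j\lesssim\sqrt\eps .
\]
Next, \eqref{eq:E3} and Lemma \ref{lem:eta} give
\[
 |S_3|\lesssim\sum_j2^{j/2}\eta_{j-1}\big(\mu_j+2^{j/2}\eta_{j-1}\big)\lesssim\sqrt\eps .
\]
In $S_4$ we do not replace $Y_j$ by $\Yt_j$, since that would cost $\sum_j\delta_j$. We sum by parts instead. As $\alpha(\Zt_{j-1})=\alpha(0)+\sum_{k=0}^{j-1}\psi_k$ and $\sum_{j>k}Y_j=B_x(I-P_k)$, we have
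\[
 S_4=\alpha(0)\av[B_xg]+\sum_{k=0}^{J-1}\av\big[\psi_k\cdot B_x(I-P_k)g\big].
\]
Therefore \eqref{eq:E4}, \eqref{eq:tau} and Lemma \ref{lem:eta} yield
\[
 |S_4|\lesssim\sqrt\rho+\sum_{k=0}^{J-1}\tau_k\big(\sqrt\rho+2^{k/2}\eta_k\big)\lesssim\sqrt{\rho(J+1)}+\sqrt\eps\lesssim\sqrt\eps .
\]

\paragraph{Putting everything together.}
Apply the above to $H_1$ and to $H_2$, and recall that the rows of $B_x$ have norm $\norm{x}_2$. With probability at least $1/2$, all $x\in\ball$ satisfy
\[
 \big|e^{\norm{x}_2^2/2}\av[\exp(iAx)]-1\big|\lesssim\sqrt\eps,\qquad\big|\rms{Ax}^2-\norm{x}_2^2\big|\lesssim\sqrt\eps .
\]
So $\Delta_R(A)$ has a median that is $\lesssim\sqrt\eps=(\rho\log(2m))^{1/4}$. By \eqref{eq:radius}, $\Delta_R(A)$ is an $R\sqrt\rho$-Lipschitz function of $g$. Gaussian concentration \eqref{eq:conc} completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:eta}}\label{subsec:eta}
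Let $s_1(x)\ge s_2(x)\ge\cdots$ be the singular values of $B_x/\sqrt m$, continued by zeros. Then $\sum_ks_k(x)^2=\norm{x}_2^2$, and $|s_k(x)-s_k(x')|\le\tn{x-x'}$ by Weyl's inequality. Let $V=V_j(x)$ with $j\ge0$. By the construction of $P_V$, every $x'\in V$ satisfies
\[
 \norm{B_{x'}(I-P_V)}_2/\sqrt m\le D(V)+s_{K2^j+1}(x_V)\le2D(V)+s_{K2^j+1}(x).
\]
The intervals $(K2^{j-1},K2^j]$, $j\ge0$, are disjoint, and the $j$th one contains at least $K2^{j-1}$ integers. By monotonicity of the singular values,
\[
 \sum_{j\ge0}2^js_{K2^j+1}(x)^2\le\frac2K\sum_ks_k(x)^2\le2R^2\eps .
\]
The lemma follows from these two bounds, \eqref{eq:diam}, and $\eta_{V_{-1}}^2=R^2\rho\lesssim\eps^2\lesssim\eps$. \qed

\subsection{Proof of Lemma \ref{lem:pointwise}}
For $H_2$, parts (a), (b) and (d) are immediate, and (c) follows by factoring differences of squares.

For $H_1$, let $d=b-b'$ and $b_s=b'+sd$ for $s\in[0,1]$. Then $|H_1(b_s)|\le e^{R^2/2}$ and
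\[
 \frac{d}{ds}H_1(b_s)=H_1(b_s)\big(i\ip dg+\ip{b_s}d\big).
\]
Hence $|H_1(b)-H_1(b')|\lesssim[b-b']$. In particular $|H_1(c)-1|\lesssim[c]$ and $|q(c)|\lesssim[c]$, which proves (a) and (b). Moreover,
\[
 \Big|\frac{d}{ds}q(b_s)\Big|=\big|i(H_1(b_s)-1)\ip dg+H_1(b_s)\ip{b_s}d\big|\lesssim[b_s]\,[d]\le([b]+[b'])\,[d],
\]
which proves (c). Finally, $\E H_1(c)=1$ and $\nabla_gq(c)=i(H_1(c)-1)c$, which proves (d). \qed

\subsection{Proof of Lemma \ref{lem:event}}\label{subsec:event}
Fix $V\in\calP_j$ and let $p=2^{j+1}$. Using the Maurey--Pisier inequality \eqref{eq:pisier}, we show that each of \eqref{eq:E1}--\eqref{eq:E4} holds when its left side is replaced by its $L^p$ norm. In the last two cases this norm is conditional.

\paragraph{Bounds \eqref{eq:E1} and \eqref{eq:E2}.}
The function $\norm{P_Vg}_2$ is $1$-Lipschitz and has mean at most $\sqrt{K2^{j+1}}$. Since $x_V$ lies in the parent cell and $P_V-P_{V^-}=(I-P_{V^-})P_V$, we have
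\begin{equation}\label{eq:Yop}
 \norm{Y_V}_2\le\sqrt m\,\eta_{V^-}.
\end{equation}
(For $j=0$ this is \eqref{eq:radius}.) So $\rms{Y_Vg}$ is $\eta_{V^-}$-Lipschitz, and its mean is at most $\mu_V$. Both moment bounds follow.

\paragraph{Bound \eqref{eq:E3}.}
Condition on $P_{V^-}g$. This fixes the vector $\beta:=\beta(Z_{V^-})$. The vector $Y_Vg$ is independent of $P_{V^-}g$, so it suffices to bound $F(g)=\av[\beta\,q(Y_V)]$ for a deterministic $\beta$ with entries $\lesssim1$. By Lemma \ref{lem:pointwise}(d), $\E F=0$ and $\nabla F=m^{-1}Y_V^\top(\beta\theta)$ for a vector $\theta$ with $\rms{\theta}\lesssim[Y_V]$. Hence $\norm{\nabla F}_2\lesssim\eta_{V^-}[Y_V]$ by \eqref{eq:Yop}. The moment bound for $[Y_V]$ now gives
\[
 \norm{F}_{L^p}\lesssim\sqrt p\,\eta_{V^-}\big(\mu_V+\sqrt p\,\eta_{V^-}\big).
\]

\paragraph{Bound \eqref{eq:E4}.}
Condition on $P_Vg$. This fixes $\psi:=\psi_V$ and leaves the law of $(I-P_V)g$ unchanged. For fixed $\psi$, the function
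\[
 F(g)=\sup_{x\in V}\big|m^{-1}\psi^\top B_x(I-P_V)g\big|
\]
is Lipschitz with constant $\rms{\psi}\eta_V$. By Cauchy--Schwarz in $x$ and the first bound in \eqref{eq:var},
\[
 \E F^2\le\frac{R^2}{m^2}\sum_l\E\big|\psi^\top B_l(I-P_V)g\big|^2\le\frac{R^2}{m^2}\sum_l\norm{B_l^\top\psi}_2^2\le R^2\rho\rms{\psi}^2 .
\]
Thus $\norm{F}_{L^p}\lesssim\rms{\psi}(\sqrt\rho+\sqrt p\,\eta_V)$. The same calculation, with the all-ones vector in place of $\psi$ and without the projection, gives $\E\sup_{x\in\ball}|\av[B_xg]|^2\le R^2\rho$.

\paragraph{Union bound.}
A random variable exceeds ten times its (conditional) $L^p$ norm with probability at most $10^{-p}$. The total probability of failure is therefore at most $10^{-2}+4\sum_{j\ge0}2^{2^j}10^{-2^{j+1}}<1/4$. \qed

\section{Proof of Theorem \ref{thm:pr}}\label{sec:proof2}
For an integer $k\ge1$, call a deterministic matrix $A$ \emph{$k$-regular} if $\Delta_k(A)\le1/k$. This property becomes stronger as $k$ grows. It implies
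\begin{equation}\label{eq:iso}
 \big|\rms{Ax}-\norm{x}_2\big|\le\norm{x}_2/k\quad\text{for all }x,\qquad\norm{m^{-1}A^*A-I}_2\le3/k .
\end{equation}
(In the complex case, apply \eqref{eq:Delta} to both $x$ and $ix$.) Theorem \ref{thm:gauss} with $R=k$ and $u=c/\rho$ shows that for each $k$ there is $c=c(k)>0$ such that
\begin{equation}\label{eq:regular}
 \rho\log(2m)\le c\quad\Longrightarrow\quad\prob(A\text{ is $k$-regular})\ge1-e^{-c/\rho}.
\end{equation}
The rest of the proof is deterministic. We show that the conclusions hold for every $k$-regular matrix, of any size, once $k$ exceeds an absolute constant. The following lemma reduces this to Gaussian integrals.

\begin{lemma}\label{lem:transfer}
Let $A^{(k)}$, $k\ge1$, be $k$-regular matrices, all real or all complex. Let $S^{(k)}$ be matrices over the same field, with $r$ columns each, such that $(S^{(k)})^*S^{(k)}\to\Gamma$. Then one can define random row vectors $U^{(k)}$ and $G$ on a common probability space so that
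\begin{enumerate}
\item $U^{(k)}$ has the law of a uniformly chosen row of $A^{(k)}S^{(k)}$;
\item $G$ is centered Gaussian (circularly symmetric in the complex case) with $\E G^*G=\Gamma$;
\item $U^{(k)}\to G$ almost surely and in $L^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the complex case, as the real case is the same. For fixed $b\in\CC^r$ we have $\norm{S^{(k)}b}_2^2\to b^*\Gamma b$, so regularity gives
\[
 \E\exp\big(i\sqrt2\re(U^{(k)}b)\big)\to\exp(-b^*\Gamma b/2).
\]
By L\'evy's continuity theorem, $U^{(k)}$ converges to $G$ in law. By Skorokhod's theorem we may take the convergence to be almost sure. Since $\E\norm{U^{(k)}}_2^2\to\Tr\Gamma=\E\norm{G}_2^2$ by \eqref{eq:iso}, it also holds in $L^2$.
\end{proof}

In particular, the variables $\norm{U^{(k)}}_2^2$ are uniformly integrable. We may therefore exchange limit and expectation for any almost surely convergent sequence dominated by a multiple of them.

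Lemma \ref{lem:transfer} also proves Corollary \ref{cor:w2}. Indeed, if for every $k$ some $k$-regular matrix violated its conclusion, this would contradict the lemma with $\Gamma=I_r$. So the conclusion holds for all $k$-regular matrices with $k=k(r,\tau)$, and \eqref{eq:regular} applies.

From now on $A$ is complex and $y=|Ax|+w$. The next three lemmas are proved in Sections \ref{subsec:contract}--\ref{subsec:land}.

\begin{lemma}[Local contraction]\label{lem:contract}
There is an absolute constant $k_1$ such that, if $A$ is $k_1$-regular and $\dist(z,x)\le\norm{x}_2/k_1$, then
\[
 \dist(\Phi(z),x)\le\tfrac34\dist(z,x)+2\rms{w}.
\]
\end{lemma}

\begin{lemma}[Initialization]\label{lem:init}
There is an absolute constant $k_2\ge8k_1$ with the following property. Suppose $A$ is $k_2$-regular, $x\ne0$ and $\rms{w}\le\norm{x}_2/k_2$. Then every unit vector $v$ with $v^*Mv\ge\norm{M}_2-1/k_2$ satisfies $\dist(\lambda v,x)\le\norm{x}_2/k_1$.
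\end{lemma}

\begin{lemma}[Local minima]\label{lem:land}
There is an absolute constant $k_3$ such that, if $A$ is $k_3$-regular and $w=0$, then every local minimizer $z$ of $f$ satisfies $\dist(z,x)=0$.
\end{lemma}

\paragraph{Putting everything together.}
Let $k=\max\{k_2,k_3\}$, $c_0=1/k_2$ and $c_1=c(k)$. By \eqref{eq:regular} we may assume that $A$ is $k$-regular. The second claim of the theorem is Lemma \ref{lem:land}.

For the first claim, suppose that $\rms{w}<\norm{x}_2/k_2$. Then $\dist(z_0,x)\le\norm{x}_2/k_1$ by Lemma \ref{lem:init}. Since $2\rms{w}\le\norm{x}_2/(4k_1)$, Lemma \ref{lem:contract} shows inductively that all iterates satisfy this bound. Iterating that lemma gives \eqref{eq:error} with $C=8$.

Suppose instead that $\norm{x}_2\le k_2\rms{w}$. By \eqref{eq:iso}, we have $\lambda\le2\norm{x}_2+\rms{w}$ and $\norm{\Phi(z)}_2\le\frac12\norm{z}_2+2\lambda$. Hence $\norm{z_j}_2\le4\lambda$ for all $j$, and $\dist(z_j,x)\le(9k_2+4)\rms{w}$. \qed

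\medskip
Each of the three lemmas is proved by contradiction. We take a counterexample for every large $k$, scale it so that $\norm{x}_2=1$, and omit the index $k$. Limits are taken as $k\to\infty$, along a subsequence when necessary. Note that multiplying $x$ by a phase changes neither $y$ nor $\dist(\cdot,x)$.

\subsection{Proof of Lemma \ref{lem:contract}}\label{subsec:contract}
The noise contributes the term $m^{-1}A^*(w\sgn(Az))$ to $\Phi(z)$, and its norm is at most $2\rms{w}$. So we may assume $w=0$. If $\dist(z,x)=0$, then $\Phi(z)=z$ and there is nothing to prove.

In a counterexample, we may thus choose the phase of $x$ so that $z=x+sh$, where $s=\dist(z,x)\in(0,1/k]$, $\norm{h}_2=1$ and $x^*h$ is real. Let $x^*h\to\gamma\in[-1,1]$. We have
\[
 \Phi(z)-x=s\,(I-m^{-1}A^*A)h+m^{-1}A^*\big(|Ax|\sgn(Az)-Ax\big).
\]
Put $\phi_s(u,u'):=s^{-1}\big||u|\sgn(u+su')-u\big|$ for $u,u'\in\CC$. Then \eqref{eq:iso} gives
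\begin{equation}\label{eq:contr}
 \tfrac34<s^{-1}\norm{\Phi(z)-x}_2\le3/k+(1+1/k)\rms{\phi_s(Ax,Ah)} .
\end{equation}
The point $|u|\sgn(u+su')$ is within distance $s|u'|$ of $u+su'$, so $\phi_s(u,u')\le2|u'|$. Since $\sgn$ is smooth away from the origin, $\phi_s(u,u')\to|\im(u_0'\,\overline{\sgn u_0})|$ whenever $(s,u,u')\to(0,u_0,u_0')$ with $u_0\ne0$.

Apply Lemma \ref{lem:transfer} to the columns $x,h$. The limit $(G_1,G_2)$ has the law given by $G_2=\gamma G_1+\sqrt{1-\gamma^2}\,G_3$, with $G_1,G_3$ independent and standard. As $\gamma$ is real,
\[
 \rms{\phi_s(Ax,Ah)}^2\to\E\big(\im(G_2\,\overline{\sgn G_1})\big)^2=\frac{1-\gamma^2}2\le\frac12 .
\]
This contradicts \eqref{eq:contr}, because $1/\sqrt2<3/4$. \qed

\subsection{Proof of Lemma \ref{lem:init}}
Take counterexamples with $k$ in place of $k_2$. Then $\rms{w}\to0$ and $\lambda\to1$, so that $\rms{y/\lambda-|Ax|}\to0$. The function $\varphi(s)=1-e^{-s^2}$ is $1$-Lipschitz with values in $[0,1]$. Hence the vector $d:=|\varphi(y/\lambda)-\varphi(|Ax|)|$ has entries in $[0,1]$, and $\av[d]\to0$.

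Consider any sequence of unit vectors $h$ with $x^*h\to\gamma\in[0,1]$, and apply Lemma \ref{lem:transfer} to $x,h$. For each $\Lambda>0$,
\[
 \av[d\,|Ah|^2]\le\Lambda\av[d]+\av[(|Ah|^2-\Lambda)_+]\to\E(|G_2|^2-\Lambda)_+=e^{-\Lambda}.
\]
So $\av[d\,|Ah|^2]\to0$. Since $\E\varphi(|G_1|)=1/2$ and $\E\varphi(|G_1|)|G_1|^2=3/4$, it follows that
\[
 h^*Mh=\av[\varphi(y/\lambda)\,|Ah|^2]\to\E\varphi(|G_1|)|G_2|^2=\frac12+\frac{\gamma^2}4 .
\]
Taking $h=x$ gives $\liminf\norm{M}_2\ge3/4$. Now take $h=v$, with the phase of $x$ chosen so that $x^*v\ge0$. As $v^*Mv\ge\norm{M}_2-1/k$, we must have $\gamma=1$. Thus $\dist(\lambda v,x)\to0$, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:land}}\label{subsec:land}
For $k\ge2$ the matrix $A$ is injective, which settles the case $x=0$. Let $\norm{x}_2=1$ and let $z$ be a local minimizer. The set $\mathcal I=\{t:y_t>0\}$ is nonempty, and
\[
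 f(z)=\rms{Az}^2-\frac2m\sum_{t\in\mathcal I}y_t|(Az)_t|+\rms{y}^2 .
\]

\paragraph{Optimality conditions.}
If $(Az)_t=0$ for some $t\in\mathcal I$, then convexity of the modulus gives, for small $s>0$,
\[
 f(z+sx)+f(z-sx)-2f(z)\le2s^2\rms{Ax}^2-4sy_t^2/m<0 .
\]
This is impossible, so $f$ is smooth near $z$ and $z\ne0$. Write $z=\sigma h$ with $\sigma>0$ and $\norm{h}_2=1$. The gradient of $f$ vanishes at $z$, which means that $\Phi(z)=z$, or
\begin{equation}\label{eq:first}
 \sigma\,m^{-1}A^*Ah=m^{-1}A^*\big(|Ax|\sgn(Ah)\big).
\end{equation}
For $u\ne0$, the second derivative of $s\mapsto|u+su'|$ at zero is $(\im(u'\,\overline{\sgn u}))^2/|u|$. Its values for $u'$ and $iu'$ add up to $|u'|^2/|u|$. Adding the nonnegative second derivatives of $f$ in the directions $x$ and $ix$, we therefore get
\begin{equation}\label{eq:second}
 \frac1m\sum_{t\in\mathcal I}\frac{|(Ax)_t|^3}{|(Ah)_t|}\le2\sigma\rms{Ax}^2 .
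\end{equation}

\paragraph{Passing to the limit.}
Take a sequence of counterexamples, with phases chosen so that $x^*h\to\gamma\in[0,1]$. Apply Lemma \ref{lem:transfer} to $x,h$, and write the limit as $G_1=\gamma G_2+\sqrt{1-\gamma^2}\,G_3$, with $G_2,G_3$ independent and standard. Multiplying \eqref{eq:first} by $h^*$ and by $x^*$, and using \eqref{eq:iso} and $G_2\neq0$ a.s., we find
\[
 \sigma\to\sigma_\infty:=\E|G_1||G_2|,\qquad\gamma\sigma_\infty=\E\big[|G_1|\,\overline{G_1}\sgn G_2\big].
\]
The variable $G':=G_3\,\overline{\sgn G_2}$ is standard and independent of $G_2$. Expanding $\overline{G_1}$ and taking real parts, the second identity gives
\[
 \sqrt{1-\gamma^2}\ \E\Big[\big|\gamma|G_2|+\sqrt{1-\gamma^2}\,G'\big|\,\re G'\Big]=0 .
\]
If $0<\gamma<1$, this expectation is positive. Indeed, $G'$ and $-\overline{G'}$ have the same law, and the modulus is strictly larger at whichever of the two has positive real part. So $\gamma\in\{0,1\}$.

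If $\gamma=0$, then $G_1$ and $G_2$ are independent and $\sigma_\infty=\pi/4$. Applying Fatou's lemma to \eqref{eq:second} gives
\[
 \frac{3\pi}4=\frac{3\sqrt\pi}4\cdot\sqrt\pi=\E|G_1|^3\,\E|G_2|^{-1}\le2\sigma_\infty=\frac\pi2,
\]
which is false. Hence $\gamma=1$ and $\sigma_\infty=1$, so $\dist(z,x)\to0$. For large $k$, Lemma \ref{lem:contract} and $\Phi(z)=z$ then force $\dist(z,x)=0$, a contradiction. \qed

\appendix
\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}
The unitary Fourier transform of $a$ is again a standard Gaussian vector. So the squared moduli $\xi_\omega$ of its entries, $\omega\in\mathbb Z_m$, are independent exponential variables with mean one. By Parseval's identity, every unit vector $h\in\CC^n$ satisfies
\[
 \rms{Ah}^2=\sum_\omega p_\omega\xi_\omega,\qquad p_\omega:=\frac1m\Big|\sum_{l=0}^{n-1}h_le^{-2\pi i\omega l/m}\Big|^2,\qquad\sum_\omega p_\omega=1 .
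\]
We will take $h_l=n^{-1/2}e^{2\pi i\omega_0l/m}$ for a suitable $\omega_0$. If $\omega$ is at cyclic distance $d\ge1$ from $\omega_0$, then
\[
 p_\omega\le\frac1{mn\sin^2(\pi d/m)}\le\frac m{4nd^2}.
\]
Put $\theta=\kappa^3/4$ and $W=\lceil m/(n\theta)\rceil$. The frequencies with $d>W$ have total weight at most $m/(2nW)\le\theta/2$.

Choose $c_\kappa=\theta/(10\log(2/\theta))$. Then
\[
 2W+1\le\frac{5m}{n\theta}\le\frac{\log n}{2\log(2/\theta)}\le\log n .
\]
Fix $\lfloor n/\log n\rfloor$ disjoint windows, each made of $2W+1$ consecutive frequencies. Call a window \emph{quiet} if $\xi_\omega\le\theta$ throughout it. This has probability $(1-e^{-\theta})^{2W+1}$, which is at most $1/2$ and at least $(\theta/2)^{2W+1}\ge n^{-1/2}$. By independence, a quiet window exists with probability at least $1-\kappa/2$ when $n$ is large.

Condition on the position of the first quiet window, and let $\omega_0$ be its center. The windows remain independent. Each earlier window is conditioned on an event of probability at least $1/2$, and the remaining frequencies outside the quiet window are unaffected. So every $\xi_\omega$ outside that window has conditional mean at most $2$. The conditional mean of $\rms{Ah}^2$ is thus at most $\theta+2(\theta/2)=2\theta$. By Markov's inequality, $\rms{Ah}>\kappa$ has conditional probability at most $2\theta/\kappa^2=\kappa/2$. This proves the first claim.

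Given $x$ and $s$, multiply $h$ by a phase so that $x^*h\ge0$, and set $x'=x+sh$. Then $\dist(x',x)=s$. The data $y=|Ax'|$ arise from $x'$ without noise. They also arise from $x$ with the noise $w=|Ax'|-|Ax|$, and $\rms{w}\le s\rms{Ah}\le\kappa s$. By the triangle inequality, $\widehat x(y)$ is at distance at least $s/2$ from one of $x$ and $x'$. \qed

\section{Some technical tools}\label{app:tools}
\subsection{Gaussian inequalities}
Let $g\sim\mathcal N(0,I_N)$. If $F:\R^N\to\R$ is $L$-Lipschitz and $\operatorname{Med}F$ is a median of $F(g)$, then (\cite[Section 1.1]{LT91})
\begin{equation}\label{eq:conc}
 \prob\big(F(g)>\operatorname{Med}F+L\sqrt{2u}\big)\le e^{-u},\qquad u>0 .
\end{equation}
Let $F:\R^N\to\CC$ be locally Lipschitz, with a gradient of at most polynomial growth. The Maurey--Pisier inequality \cite[Theorem 2.2]{P86}, applied to the real and imaginary parts, gives an absolute constant $C$ such that
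\begin{equation}\label{eq:pisier}
 \norm{F(g)-\E F(g)}_{L^p}\le C\sqrt p\ \big\|\,\norm{\nabla F(g)}_2\big\|_{L^p},\qquad p\ge2 .
\end{equation}
For $B_1,\dots,B_n\in\R^{m\times N}$ and $\zeta\sim\mathcal N(0,I_n)$, we have (\cite[Theorem 4.1.1]{Tropp15})
\begin{equation}\label{eq:nck}
 \E\Big\|\sum_l\zeta_lB_l\Big\|_2\le\sqrt{2\log(m+N)}\ \max\Big\{\Big\|\sum_lB_lB_l^\top\Big\|_2,\Big\|\sum_lB_l^\top B_l\Big\|_2\Big\}^{1/2}.
\end{equation}

\subsection{Partitions of the Euclidean ball}
\begin{theorem}[\cite{PT86,T05}]\label{thm:tal}
There is an absolute constant $C$ with the following property. For any norm $\tn{\cdot}$ on $\R^n$, the Euclidean unit ball has nested partitions $(\calP_j)_{j\ge0}$, with $|\calP_0|=1$ and $|\calP_j|\le2^{2^j}$, such that
\[
 \sup_{\norm{x}_2\le1}\Big(\sum_{j\ge0}2^jD(V_j(x))^2\Big)^{1/2}\le C\,\E\tn{\zeta},\qquad\zeta\sim\mathcal N(0,I_n).
\]
Here $D(V_j(x))$ is the $\tn{\cdot}$-diameter of the cell of $\calP_j$ that contains $x$.
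\end{theorem}
This combines two classical results. The infimum of the left side over all such sequences is Talagrand's functional $\gamma_{2,2}$. Let $e_j$ be the smallest radius for which $2^{2^j}$ balls of the norm $\tn{\cdot}$ (one ball if $j=0$) cover the Euclidean unit ball. Since the Euclidean norm is $2$-convex, \cite[Theorem 3.1.3]{T05} gives $\gamma_{2,2}\le C\sup_j2^{j/2}e_j$. The dual Sudakov inequality (\cite{PT86}; see also \cite[Section 3.3]{LT91}) gives $\sup_j2^{j/2}e_j\le C\,\E\tn{\zeta}$.

\end{document}
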